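\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cnod}{c_{\mathrm{nod}}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Least energy nodal solutions of Choquard equations]{Least energy nodal solutions of Choquard equations: the sublinear range and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Choquard equation
\[
-\Delta u+Vu=\bigl(I_\alpha*|u|^p\bigr)|u|^{p-2}u\qquad\text{in }\R^N
\]
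with $V=1$ has a least energy nodal solution for every exponent in the existence range. This settles the case $p<2$, in which minimization on the Nehari nodal set fails. For confining potentials with $|x||\nabla V|=O(V)$ and $p<2$, a least energy nodal solution and infinitely many nodal solutions exist if
\[
\liminf_{|x|\to\infty}\frac{x\cdot\nabla V(x)}{V(x)}>\frac{2(N-1)(2-p)-4(N-\alpha)}{2+p}.
\]
The threshold is sharp: at and below it, nodal solutions can accumulate at a groundstate. For $V=1$, $p\ge2$ and $\alpha\le2$, we also show that least energy nodal solutions are axially symmetric if $N\ge2$ and odd if $N=1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with nodal, that is sign-changing, solutions of the Choquard equation
\begin{equation}\tag{$\mathcal C$}\label{C}
-\Delta u+Vu=\bigl(I_\alpha*|u|^p\bigr)|u|^{p-2}u\qquad\text{in }\R^N.
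\end{equation}
Here $N\ge1$, $p>1$, $V\in C(\R^N;[0,\infty))$, and the Riesz potential of order $\alpha\in(0,N)$ is
\[
I_\alpha(x)=\frac{A_\alpha}{|x|^{N-\alpha}},\qquad A_\alpha=\frac{\Gamma(\frac{N-\alpha}2)}{2^\alpha\pi^{N/2}\Gamma(\frac\alpha2)}.
\]
The case $N=3$, $\alpha=p=2$ is the Choquard--Pekar equation \cite{L}; see \cite{Guide} for the background. By a solution we mean a critical point of the energy
\[
J(u)=\frac12\|u\|_V^2-\frac1{2p}\cG(u),\qquad
\|u\|_V^2=\int_{\R^N}|\nabla u|^2+Vu^2,\qquad
\cG(u)=\int_{\R^N}\bigl(I_\alpha*|u|^p\bigr)|u|^p,
\]
on the completion $H^1_V$ of $C_c^\infty(\R^N)$ for $\|\cdot\|_V$. Let $c_0$ be the groundstate energy and
\[
\cnod=\inf\bigl\{J(u): u\text{ is a nodal solution of \eqref{C}}\bigr\}.
\]
A \emph{least energy nodal solution} is a nodal solution with energy $\cnod$.

For $V=1$, groundstates exist in the optimal range
\begin{equation}\label{range}
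\frac{N-2}{N+\alpha}<\frac1p<\frac N{N+\alpha}
\end{equation}
\cite{MV}, and the symmetry and uniqueness of positive solutions have recently been studied in \cite{FLZ,XZZ}. Ghimenti and Van Schaftingen \cite{GV} found, in the whole range \eqref{range}, an odd solution with energy below $2c_0$. Least energy nodal solutions were obtained for $p>2$ in \cite{GV} and for $p=2$ by Ghimenti, Moroz and Van Schaftingen \cite{GMV}. They minimize $J$ on the Nehari nodal set
\[
\mathcal M=\bigl\{u\in H^1_V: u_\pm\neq0,\ \langle J'(u),u_\pm\rangle=0\bigr\},\qquad u_\pm=\max\{\pm u,0\}.
\]
For $p<2$ the infimum of $J$ on $\mathcal M$ equals $c_0$ and is not achieved \cite[Theorem 3]{GV}; this is the meaning of the nonexistence statement in the abstract of \cite{GMV}. Whether the energy nevertheless has a minimum among nodal \emph{solutions} was left open in \cite{GV}. We show that it does.

\begin{theorem}\label{thmA}
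Let $N\ge1$, $\alpha\in(0,N)$ and $V=1$. If $p$ satisfies \eqref{range}, then \eqref{C} has a least energy nodal solution, and $c_0<\cnod<2c_0$.
\end{theorem}

Only the case $p<2$ is new. When $\alpha\le N-4$ it is the entire range \eqref{range}.

\medskip

We next consider potentials which are confining in the sense that
\begin{equation}\label{conf}
\lim_{|x|\to\infty}\frac{V(x)}{1+|x|^{\frac{N+\alpha}p-N}}=+\infty.
\end{equation}
Van Schaftingen and Xia \cite{VX} showed that groundstates then exist for every $p>1$ with $\frac1p>\frac{N-2}{N+\alpha}$. They constructed least energy nodal solutions for $p\ge2$, and found the same degeneracy of $\mathcal M$ for $p<2$. In this last case the answer turns out to depend on more than the growth of $V$. We work with potentials such that
\begin{equation}\label{reg}
V\text{ is of class }C^1\text{ and }|x||\nabla V(x)|\le CV(x)\text{ outside some ball,}
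\end{equation}
and we set
\[
\beta_*=\frac{2(N-1)(2-p)-4(N-\alpha)}{2+p}.
\]

\begin{theorem}\label{thmB}
Let $N\ge1$, $\alpha\in(0,N)$, $p\in(1,2)$ with $\frac1p>\frac{N-2}{N+\alpha}$, and let $V$ satisfy \eqref{conf} and \eqref{reg}. If
\begin{equation}\label{thr}
\liminf_{|x|\to\infty}\frac{x\cdot\nabla V(x)}{V(x)}>\beta_*,
\end{equation}
then \eqref{C} has a least energy nodal solution, and a sequence of nodal solutions whose energies tend to $+\infty$.
\end{theorem}

No symmetry of $V$ is assumed. Since $\beta_*<\frac{N+\alpha}p-N$, the theorem applies to every potential $V=\lambda+|x|^\beta$, with $\lambda\ge0$, that satisfies \eqref{conf}. The condition \eqref{thr} is sharp.

\begin{theorem}\label{thmC}
Let $N$, $\alpha$ and $p$ be as in Theorem~\ref{thmB}, and let $V$ be radial and satisfy \eqref{conf} and \eqref{reg}. If there are radii $s_n>r_n\to\infty$ such that
\begin{equation}\label{dip}
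\lim_{n\to\infty}\frac{s_n^{-\beta_*}V(s_n)}{r_n^{-\beta_*}V(r_n)}=0,
\end{equation}
then a sequence of nodal solutions converges in $H^1_V$ to a groundstate, and \eqref{C} has no least energy nodal solution. For every $\beta\le\beta_*$ there is a smooth potential of this kind with $\liminf_{|x|\to\infty}x\cdot\nabla V/V=\beta$.
\end{theorem}

The issue in these three theorems is whether nodal solutions can converge to a positive solution $U$ while their nodal sets escape to infinity. For local sublinear problems in smooth bounded domains \cite{BDPTW}, the Hopf lemma rules out such a loss of the sign change; see \cite{CSS} for a related problem in $\R^N$. Here the reason for the threshold is, heuristically, the following. Far away, $U$ is of order $(|x|^{\alpha-N}/V)^{1/(2-p)}$, and $u/U$ solves an equation of Allen--Cahn type with wells at $\pm1$. A transition between the wells across the sphere of radius $r$ costs an energy of order
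\begin{equation}\label{Omega}
\Omega(r)=r^{N-1}V(r)^{\frac12}\Bigl(\frac{r^{\alpha-N}}{V(r)}\Bigr)^{\frac2{2-p}}=\Bigl(\frac{r^{\beta_*}}{V(r)}\Bigr)^{\frac{2+p}{2(2-p)}},
\end{equation}
and it cannot be in equilibrium if $\Omega$ decreases.

The proof uses a Poho\v zaev identity for a quotient $u/w$, in the spirit of the decomposition of Lassoued and Mironescu \cite{LM}, and Modica's gradient bound \cite{Mo}. The choice of $w$ is the delicate point, because for small $\alpha$ the Riesz potential generated by the transition layer can have a larger gradient than the far field. We therefore freeze only the long-range part of the interaction. No uniqueness or nondegeneracy of $U$ is needed.

\medskip

Finally, it was asked in \cite{GV} whether the least energy nodal solutions constructed there are odd, or at least axially symmetric; the first question is also \cite[Problem 1]{Guide}. Ruiz and Van Schaftingen \cite{RV} proved oddness for $\alpha$ close to $0$, and for $\alpha$ close to $N$ when $p>2$. The next result is not perturbative.

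\begin{theorem}\label{thmD}
Let $N\ge1$, $\alpha\in(0,N)$ with $\alpha\le2$, $V=1$, and let $p\ge2$ satisfy \eqref{range}. If $u$ is a least energy nodal solution of \eqref{C}, then $u$ is odd about a point when $N=1$, and $u$ is invariant under all isometries that fix some line pointwise when $N\ge2$.
\end{theorem}

This covers the Choquard--Pekar equation, and every $\alpha$ when $N\le2$. The proof adapts the reflection method of Lopes and Mari\c s \cite{LoMa,Ma} to a minimax problem. We do not settle oddness for $N\ge2$, nor the symmetry of the solutions obtained for $p<2$.

\medskip

Section~\ref{sDecay} contains uniform decay estimates. In Section~\ref{sPoh} we show that solutions close to a positive solution do not change sign. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sEx}, Theorem~\ref{thmC} in Section~\ref{sNon}, and Theorem~\ref{thmD} in Section~\ref{sSym}.

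\section{Function spaces and uniform decay estimates}\label{sDecay}

We write $\gamma=N-\alpha$, $\jx=(1+|x|^2)^{1/2}$ and $\phi_u=I_\alpha*|u|^p$. The notation $f\approx g$ means that $f/g$ lies between two positive constants. In Sections~\ref{sDecay}--\ref{sNon} we assume that $1<p<2$ and $\frac1p>\frac{N-2}{N+\alpha}$, that \eqref{reg} holds, and that
\[
\liminf_{|x|\to\infty}|x|^{-b}V(x)>0,\qquad\text{where } b=\max\bigl\{\tfrac{N+\alpha}p-N,0\bigr\}.
\]
This includes $V=1$ under \eqref{range}. By \eqref{reg}, $V$ grows at most polynomially, and $V\approx V(x)$ on $B(x,|x|/2)$ for large $|x|$.

By \cite[Propositions 2.1 and 2.2, Lemma 2.3]{VX}, the space $H^1_V$ embeds in $H^1(\R^N)\cap L^2(\jx^b\dif x)$, and the maps $u\mapsto I_{\alpha/2}*|u|^p\in L^2$ and $u\mapsto\cG'(u)$ are continuous on it. Under \eqref{conf}, these maps turn weak convergence into strong convergence, and $J$ satisfies the Palais--Smale condition. By the Hardy--Littlewood--Sobolev inequality, $u\mapsto\phi_u\in L^{2N/\gamma}$ has the same continuity properties. Groundstates are the suitably normalized minimizers of $\|u\|_V^2/\cG(u)^{1/p}$. They have a strict sign, by the strong maximum principle applied to $|u|$.

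We set
\[
q=\frac p{2-p}>1,\qquad m_0=\frac{\gamma+b}{2-p}.
\]
The identity $p(\gamma+\frac{N+\alpha}p-N)=N(2-p)+\gamma(p-1)$ shows that $pm_0>N$. We fix $\delta\in(0,1]$ with $pm_0\ge N+\delta$. For $\beta\in\R$ we have
\begin{equation}\label{kappa}
(2+p)m+\gamma-2(N-1)=\frac{2+p}{2-p}(\beta-\beta_*),\qquad\text{where }m=\frac{\gamma+\beta}{2-p}.
\end{equation}
For $\beta=\frac{N+\alpha}p-N$ we have $pm>N$, so that the left-hand side is positive. Hence $\beta_*<\frac{N+\alpha}p-N$.

\begin{lemma}\label{lemMP}
Let $\lambda,r,A>0$, and let $v\ge0$ be a bounded $H^1$ function on $B(x,r)$. The following implications hold, with the hypotheses understood weakly in $B(x,r)$, the conclusions in $B(x,r/2)$, and $c,C>0$ depending only on $N$ and $p$.
\begin{enumerate}
\item[(i)] If $-\Delta v+Y\cdot\nabla v+\lambda^2v\le0$ with $|Y|\le\lambda$, then $v\le Ce^{-c\lambda r}\|v\|_\infty$.
\item[(ii)] If $-\Delta v+\lambda^2v\le Av^{p-1}$, then $v\le(A/\lambda^2)^{1/(2-p)}+Ce^{-c\lambda r}\|v\|_\infty$.
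\item[(iii)] If $\inf v>0$ and $-\Delta v+\lambda^2v\ge Av^{p-1}$, then $v^{2-p}\ge(1-Ce^{-c\lambda r})A/\lambda^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $c'>0$, the function $y\mapsto\exp(c'\langle\lambda(y-x)\rangle)$ is a supersolution of the operator in (i), and (i) follows by comparison. For the other two statements we linearize as in \cite{MV}. Let $v_0=(A/\lambda^2)^{1/(2-p)}$. In (ii), Young's inequality gives $Av^{p-1}\le\lambda^2((2-p)v_0+(p-1)v)$, so $(v-v_0)_+$ is a subsolution of $-\Delta+(2-p)\lambda^2$. In (iii), the concavity of $t^{2-p}$ gives $-\Delta v^{2-p}\ge(2-p)(A-\lambda^2v^{2-p})$, so $(v_0^{2-p}-v^{2-p})_+$ is a subsolution of the same operator. We conclude by (i).
\end{proof}

Suppose that $0<w\le C$ solves $-\Delta w+Vw=\psi w^{p-1}$ in $\R^N$ with $0<\psi\le C\jx^{-\gamma}$. On $B_x=B(x,|x|^{1/2})$ we have $V=(1+o(1))V(x)$ as $|x|\to\infty$. Hence (ii) and (iii) give
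\begin{equation}\label{asym}
\inf_{y\in B_x}|y|^\gamma\psi(y)-o(1)\le|x|^\gamma V(x)w(x)^{2-p}\le\sup_{y\in B_x}|y|^\gamma\psi(y)+o(1),
\end{equation}
where the error depends on $w$ and $\psi$ only through $C$.

\begin{proposition}\label{propDecay}
Let $(v_n)$ be a bounded sequence of nonnegative functions in $H^1_V$ such that $-\Delta v_n+Vv_n\le\phi_{v_n}v_n^{p-1}$. If $(\phi_{v_n})$ converges in $L^{2N/\gamma}$, then there is $C_0$ such that for all $n$
\[
\phi_{v_n}\le C_0\jx^{-\gamma},\qquad v_n\le C_0\jx^{-m_0}.
\]
\end{proposition}

\begin{proof}
We write $v=v_n$ and $\phi=\phi_{v_n}$. All estimates are uniform in $n$. If $|y-x|\ge r>|z-x|$, then $I_\alpha(x-y)\le2^\gamma I_\alpha(z-y)$. Averaging in $z$ and using H\"older's inequality, we get
\begin{equation}\label{split}
\phi(x)\le\int_{B(x,r)}I_\alpha(x-y)v(y)^p\dif y+Cr^{-\gamma/2}\|\phi\|_{L^{2N/\gamma}(B(x,r))}.
\end{equation}

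\medbreak\noindent\textbf{Step 1.} \emph{The functions $v$ and $\phi$ are bounded.}

Suppose that $v$ is bounded in $L^{1/t}$ on unit balls, with $0<t\le t_0=\frac{N+\alpha}{2Np}$. This holds for $t=t_0$ by the Sobolev inequality. By \eqref{split} with $r=1$ and Young's convolution inequality, $\phi v^{p-1}$ is bounded in $L^{1/s}$ on unit balls whenever
\[
s(t):=(pt-\tfrac\alpha N)_++(p-1)t<s<1.
\]
Note that $s(t_0)<1$. Since $-\Delta v\le\phi v^{p-1}$, comparison with the Newtonian potential bounds $v$ in $L^{1/t'}$ on unit balls for every $t'\in[0,1)$ with $t'>s(t)-\frac2N$. Now
\[
s(t)-\tfrac2N-t\le\max\bigl\{\tfrac{(N-2)p-(N+\alpha)}{Np},-\tfrac2N\bigr\}<0.
\]
So we reach $t'=0$ in finitely many steps, and then \eqref{split} bounds $\phi$.

\medbreak\noindent\textbf{Step 2.} \emph{One has $\Theta(R):=\sup_{|x|\ge R}\phi=o(R^{-\gamma/2})$.}

By Lemma~\ref{lemMP}(ii), for large $R$,
\begin{equation}\label{vp}
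\sup_{|x|\ge2R}v^p\le C\bigl(R^{-b}\Theta(R)\bigr)^q+Ce^{-cR}.
\end{equation}
Let $z(R)=1+R^{\gamma/2}\Theta(R)$. If $b>0$, then $q<\frac{N+\alpha}\gamma$ and $q(b+\frac\gamma2)=\frac{N+\alpha}2$. If $b=0$, then $q\ge\frac{N+\alpha}\gamma$, and we recall that $\Theta$ is bounded. In both cases the right-hand side of \eqref{vp} is at most $C(z(R)R^{-\gamma/2})^{(N+\alpha)/\gamma}$. We apply \eqref{split} for $|x|\ge4R$ with $r=\theta Rz(R)^{-2/\gamma}$ and $\theta\in(0,1)$. This gives
\[
z(4R)\le1+C\Bigl(\theta^\alpha+\theta^{-\gamma/2}\|\phi\|_{L^{2N/\gamma}(\{|x|\ge R\})}\Bigr)z(R).
\]
The norm tends to $0$ uniformly in $n$, and $\theta$ is arbitrary. Thus $z(4R)\le1+o(1)z(R)$. Since $z$ is locally bounded, it follows that $z(R)\to1$.

\medbreak\noindent\textbf{Step 3.} \emph{Conclusion.}

Fix $k\in(\frac\gamma2,\gamma)$ with $q(k+b)>N$. For $\eta>0$, let $\omega=\jx^{-k}+\eta\jx^{-\gamma/2}$ and $A=\sup\phi/\omega<\infty$. As $q(b+\frac\gamma2)\ge\frac{N+\alpha}2$, Step 2 gives $(R^{-b}\Theta(R))^q=o(R^{-\alpha})\Theta(R)$. By \eqref{vp}, for every $\varepsilon>0$,
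\[
v^p\le\varepsilon A\jx^{-\alpha}\omega+C_\varepsilon e^{-c|x|}.
\]
Since $I_\alpha*\jx^{-\alpha-j}\le C\jx^{-j}$ for $0<j<\gamma$, we obtain $A\le C\varepsilon A+C_\varepsilon'$, with constants independent of $\eta$. We take $\varepsilon$ small and let $\eta\to0$, which yields $\phi\le C\jx^{-k}$. Then \eqref{vp} gives $v^p\le C\jx^{-q(k+b)}$, and hence $\phi\le C\jx^{-\gamma}$. One more application of \eqref{vp} ends the proof.
\end{proof}

\section{A Poho\v zaev identity near positive solutions}\label{sPoh}

The following proposition is the main step. The term with $\mu_n$ will appear as a Lagrange multiplier in Section~\ref{sEx}.

\begin{proposition}\label{propMain}
Assume \eqref{thr}. Let $u_n\in H^1_V$ and $\mu_n\ge0$ satisfy
\begin{equation}\label{Cmu}
-\Delta u_n+Vu_n=\phi_{u_n}|u_n|^{p-2}u_n+\mu_n\jx^{-\gamma}(u_n)_-^{p-1}.
\end{equation}
If $u_n\rightharpoonup U$ in $H^1_V$ and $\phi_{u_n}\to\phi_U$ in $L^{2N/\gamma}$, with $U\ge0$ and $U\ne0$, then $u_n\ge0$ for all large $n$.
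\end{proposition}

We need Modica's estimate \cite{Mo} for a potential that is not of class $C^2$, so we include the argument.

\begin{lemma}\label{lemModica}
Let $\widetilde W\in C^{1,p-1}([-1,1])$ be nonnegative. If $F:\R^N\to[-1,1]$ solves $\Delta F=\widetilde W'(F)$, then $\frac12|\nabla F|^2\le\widetilde W(F)$.
\end{lemma}

\begin{proof}
By Schauder estimates, $F\in C^{2,p-1}(\R^N)$ with finite norm. Suppose that $H=\frac12|\nabla F|^2-\widetilde W(F)$ has a positive supremum. After replacing $F$ by a limit of translates, we may assume that it is achieved. We have $\nabla H=D^2F\,\nabla F-\Delta F\,\nabla F$. The distributional divergence of this field is $|D^2F|^2-(\Delta F)^2$ for every $C^2$ function, by approximation. On $\{H>0\}$ the gradient $\nabla F$ does not vanish, and
\[
\Delta H\ge\frac{|\nabla H+\Delta F\,\nabla F|^2}{|\nabla F|^2}-(\Delta F)^2\ge\frac{2\Delta F}{|\nabla F|^2}\,\nabla F\cdot\nabla H.
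\]
By the strong maximum principle, $H$ is a positive constant. Then $\inf|\nabla F|>0$, and $F$ is unbounded along its gradient lines, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propMain}]
Suppose, after taking a subsequence, that $(u_n)_-\neq0$ for all $n$. By Kato's inequality, Proposition~\ref{propDecay} applies to $|u_n|$. Testing \eqref{Cmu} with $(u_n)_-$ gives
\[
0<\|(u_n)_-\|_V^2=\int_{\R^N}\bigl(\phi_{u_n}-\mu_n\jx^{-\gamma}\bigr)(u_n)_-^p,
\]
so $\mu_n\le C_0$. By elliptic estimates $u_n\to U$ in $C^1_{\mathrm{loc}}$. The limit solves \eqref{C} and is therefore positive. Moreover $|u_n|^p\le C\jx^{-N-\delta}$, so that $M_n:=A_\alpha\int|u_n|^p\to M>0$. We may assume that $u_n\ge U/2$ on $B(0,1)$ for all $n$.

We shall use a large parameter $R$, a small parameter $\tau$, and a radius $\rho$ chosen after them. \emph{The constants $c$ and $C$ do not depend on $n$, $R$, $\tau$ or $\rho$.} The symbols $o$ and $O$ refer to $|x|\to\infty$, for fixed $R$ and uniformly in $n$.

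\medbreak\noindent\textbf{Step 1.} \emph{Construction of a positive comparison function.}

Let $\chi$ and $\eta$ be smooth functions with values in $[0,1]$, as follows. The function $\chi$ is radial on $\R^N$, vanishes on $B(0,1)$ and equals $1$ outside $B(0,2)$. The function $\eta$ is even on $\R$, equals $1$ near $0$ and is supported in $(-\log2,\log2)$. Define the symmetric kernels
\begin{align*}
K(x,y)&=I_\alpha(x-y)\,\eta\bigl(\log\tfrac{|x|}{|y|}\bigr)\chi(\tfrac xR)\chi(\tfrac yR),\\
\bar K(x,y)&=I_\alpha(x-y)\,\mathbf 1\bigl\{|x|,|y|\ge R,\ \tfrac12\le\tfrac{|x|}{|y|}\le2\bigr\},
\end{align*}
and write $K[g](x)=\int K(x,y)g(y)\dif y$. Then $K\le\bar K$ and
\begin{equation}\label{Kbar}
\bar K\bigl[\langle\cdot\rangle^{-N-\delta}\bigr](x)\le C\max\{R,|x|\}^{-\delta}\jx^{-\gamma}.
\end{equation}
Let $\phi_n^0=\phi_{u_n}-K[|u_n|^p]$. Since $K(x,y)=0$ for $|y|\le1$, we have $c\jx^{-\gamma}\le\phi^0_n\le C_0\jx^{-\gamma}$. For $|x|>4R$, the kernel $I_\alpha(x-y)-K(x,y)$ is smooth in $x$ and vanishes unless $|x-y|\ge c|x|$. It is thus bounded by $C|x|^{-\gamma}$, and its gradient in $x$ by $C|x|^{-\gamma-1}$. By dominated convergence,
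\begin{equation}\label{phi0}
|x|^\gamma\phi_n^0=M_n+o(1),\qquad|x|^\gamma x\cdot\nabla\phi_n^0=-\gamma M_n+o(1).
\end{equation}

We claim that for large $R$ there is $w_n\in H^1_V$ such that
\begin{equation}\label{w}
-\Delta w_n+Vw_n=\psi_nw_n^{p-1},\qquad\psi_n=\phi_n^0+K[w_n^p],\qquad|u_n|\le w_n\le C\jx^{-m_0}.
\end{equation}
Let $\omega=(\ell^2+|x|^2)^{-m_0/2}$. We have $|\Delta\omega|\le C\ell^{-2}\omega$, and $-\Delta\omega>0$ on any given ball when $\ell$ is large. So we can fix $\ell$ such that $-\Delta\omega+V\omega\ge c\jx^b\omega$. Since $(2-p)m_0=\gamma+b$, a large multiple $\bar w$ of $\omega$ satisfies
\[
\bar w\ge C_0\jx^{-m_0},\qquad-\Delta\bar w+V\bar w\ge2C_0\jx^{-\gamma}\bar w^{p-1}.
\]
By \eqref{Kbar}, $\bar w$ is a supersolution of the equation in \eqref{w} when $R$ is large. The function $|u_n|\le\bar w$ is a subsolution, and the right-hand side is increasing in $w_n$. We obtain $w_n$ by monotone iteration from $|u_n|$. The iterates are bounded in $H^1_V$: the right-hand sides are at most $C\jx^{b-m_0}$, which belongs to $L^2(\jx^{-b}\dif x)$ because $2m_0-b=\gamma+pm_0>N$.

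The function $w_n$ is positive and belongs to $W^{2,r}_{\mathrm{loc}}$ for all $r<\infty$. By \eqref{Kbar},
\begin{equation}\label{small}
\bar K[w_n^p]\le C\max\{R,|x|\}^{-\delta}\phi_n^0,
\end{equation}
and in particular $|x|^\gamma\psi_n=M_n+o(1)$. Set $a_n=\psi_nw_n^{p-2}$. Then
\begin{equation}\label{a}
a_n\ge c,\qquad a_n=(1+o(1))V,\qquad|\nabla w_n|=o(V^{1/2})\,w_n.
\end{equation}
The first property follows from \eqref{w} and the second from \eqref{asym}. The third is the interior gradient estimate on $B(x,V(x)^{-1/2})$, where $w_n=(1+o(1))w_n(x)$ and $\Delta w_n=(V-a_n)w_n=o(V)w_n$.

\medbreak\noindent\textbf{Step 2.} \emph{For large $R$, the quotient $f_n=u_n/w_n$ tends to $1$ locally uniformly.}

Let $w\ge U$ be the $C^1_{\mathrm{loc}}$ limit of a subsequence of $(w_n)$. It solves $-\Delta w+Vw=\psi w^{p-1}$ with $\psi=\phi_U+K[w^p-U^p]$. Both $|x|^\gamma\psi$ and $|x|^\gamma\phi_U$ tend to $M$, so $w/U\to1$ at infinity by \eqref{asym}. Suppose that $t=\max w/U>1$. By \eqref{small}, as soon as $CpR^{-\delta}<2-p$,
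\[
\psi-\phi_U\le(1-t^{-p})K[w^p]\le CR^{-\delta}p(\log t)\,\phi_U<(t^{2-p}-1)\phi_U.
\]
Near a maximum point of $w/U$ we then have
\[
-\dv\bigl(U^2\nabla(w/U)\bigr)=Uw\bigl(\psi w^{p-2}-\phi_UU^{p-2}\bigr)<0,
\]
which contradicts the strong maximum principle. Hence $w=U$.

From now on we often omit the index $n$.

\medbreak\noindent\textbf{Step 3.} \emph{Radial derivatives.}

Let $\beta$ and $\bar\beta$ be the lower and upper limits of $x\cdot\nabla V/V$ at infinity, and let $m=\frac{\gamma+\beta}{2-p}$. We claim that $\xi=x\cdot\nabla w/w$ and $\zeta=x\cdot\nabla\psi/\psi$ satisfy
\begin{equation}\label{xi}
\zeta=-\gamma+o(1),\qquad-\frac{\gamma+\bar\beta}{2-p}-o(1)\le\xi\le-m+o(1).
\end{equation}
Since $w\in C^1$, the function $\psi$ is of class $C^1$ for $|x|>4R$. We differentiate $K[g](\lambda x)=\lambda^N\int K(\lambda x,\lambda y)g(\lambda y)\dif y$ at $\lambda=1$ and use $|(x\cdot\nabla_x+y\cdot\nabla_y)K|\le C\bar K$. This gives
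\[
|x\cdot\nabla K[w^p]|\le C\bar K\bigl[(1+|\xi|)w^p\bigr].
\]
By \eqref{a}, $\xi=O(|x|^j)$ for some $j\ge0$. For any such $j$, \eqref{phi0} and \eqref{small} yield
\begin{equation}\label{zeta}
\zeta=-\gamma+o(1)+O(|x|^{j-\delta}).
\end{equation}
From $\Delta w=(V-a)w$ and $\Delta(x\cdot\nabla w)=x\cdot\nabla\Delta w+2\Delta w$ we obtain, for large $|x|$,
\[
-\Delta\xi-2\frac{\nabla w}w\cdot\nabla\xi+(2-p)a\xi=a(2+\zeta)-2V-x\cdot\nabla V=:(2-p)aZ.
\]
By \eqref{a}, $(2-p)Z=\zeta-x\cdot\nabla V/V+o(1)$. We apply Lemma~\ref{lemMP}(i) on $B=B(x,|x|/2)$, with $\lambda^2=(2-p)\inf_Ba\approx V(x)$, to $(\xi-\sup_BZ)_+$ and to $(\inf_BZ-\xi)_+$. These functions are polynomially bounded, and therefore
\[
\inf_BZ-o(1)\le\xi(x)\le\sup_BZ+o(1).
\]
In view of \eqref{zeta}, we may replace $j$ by $(j-\delta)_+$. After finitely many steps $j=0$, and then \eqref{zeta} and the last inequality give \eqref{xi}.

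\medbreak\noindent\textbf{Step 4.} \emph{The energy of $f$ concentrates on the transition layer.}

We have $|f|\le1$. Let
\[
W(t)=\frac{t^2-1}2-\frac{|t|^p-1}p,\qquad\sigma=w^p(1-|f|^p),
\]
and note that $W(t)\approx(1-|t|)^2$ on $[-1,1]$. Since $\phi_u=\psi-K[\sigma]$, the equations \eqref{Cmu} and \eqref{w} give
\begin{equation}\label{f}
-\dv(w^2\nabla f)+\psi w^pW'(f)-\mu\jx^{-\gamma}w^pf_-^{p-1}=-K[\sigma]\,w^p|f|^{p-2}f.
\end{equation}
Fix $s\ge0$ such that $A:=N-2+s-2m\ge0$, and let $h=(R^2+|x|^2)^{-s/2}$. We define
\[
G=\tfrac12w^2|\nabla f|^2,\qquad P=\psi w^pW(f),\qquad Q=\tfrac\mu p\jx^{-\gamma}w^pf_-^p,\qquad E=\int_{\R^N}h\,(G+P+Q).
\]
Then $E<\infty$, by \eqref{w} and because $w\nabla f=\nabla u-f\nabla w\in L^2$. Also $E>0$, because $f$ changes sign.

Let $\hat\sigma=w^p\sqrt{W(f)}$, so that $0\le\sigma\le C\hat\sigma$. The kernel $\bar K$ is symmetric, and $h(x)\approx h(y)$ on its support. By the inequality of arithmetic and geometric means and \eqref{small},
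\begin{equation}\label{nonloc}
\int_{\R^N}h\hat\sigma\bar K[\hat\sigma]\le C\int_{\R^N}hw^pW(f)\bar K[w^p]\le CR^{-\delta}E.
\end{equation}

For $\tau\in(0,\frac12)$, let $T=\{|f|\le1-\tau\}$ and $g(t)=\sgn(t)\min\{\frac\tau{1-\tau}|t|,1-|t|\}$. We have $W'g\le0$. Testing \eqref{f} with $-hg(f)$, after a cutoff at infinity, we find
\begin{multline*}
2\int_{\R^N\setminus T}hG+\int_{\R^N}h\psi w^p|W'(f)g(f)|
=\frac{2\tau}{1-\tau}\int_ThG+\int_{\R^N}w^2g(f)\nabla f\cdot\nabla h\\
+\int_{\R^N}h\mu\jx^{-\gamma}w^pf_-^{p-1}|g(f)|+\int_{\R^N}hK[\sigma]w^p|f|^{p-1}|g(f)|.
\end{multline*}
Outside $T$ we have $|W'(f)g(f)|\ge cW(f)$. The second term on the right is at most $CE/R$, because $|g|\le C\sqrt W$, $|\nabla h|\le Ch/R$ and $w^2\le C\psi w^p$. The third is at most $C\tau E$, because $|g(t)|\le2\tau|t|$. The fourth is controlled by \eqref{nonloc}. Therefore
\begin{equation}\label{conc}
\int_{\R^N\setminus T}h(G+P)\le C(\tau+R^{-\delta})E.
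\end{equation}

\medbreak\noindent\textbf{Step 5.} \emph{For large $n$,}
\begin{equation}\label{disc}
\int_{\R^N}h\,(G-P-Q)_+\le C(\tau+R^{-\delta})E.
\end{equation}

By \eqref{conc}, it suffices to show that $G\le(1+\tau)(P+Q)$ on $T$ for large $n$. Let $x_n\in T_n$ be arbitrary. Then $|x_n|\to\infty$ by Step 2. Set $F_n(y)=f_n(x_n+a_n(x_n)^{-1/2}y)$. We divide \eqref{f} by $w^2$ and use \eqref{small} and \eqref{a}. Along a subsequence, $\mu_n/M_n\to\nu\ge0$ and $F_n$ converges in $C^1_{\mathrm{loc}}$ to a solution $F$ of
\[
\Delta F=\widetilde W'(F),\qquad\widetilde W(t)=W(t)+\tfrac\nu pt_-^p.
\]
Since $|F(0)|\le1-\tau$, we have $\widetilde W(F(0))>0$. By Lemma~\ref{lemModica},
\[
\frac{G_n}{P_n+Q_n}(x_n)\to\frac{|\nabla F(0)|^2}{2\widetilde W(F(0))}\le1,
\]
which proves the claim.

\medbreak\noindent\textbf{Step 6.} \emph{The Poho\v zaev identity.}

Choose $\rho>4R$ so large that for $|x|\ge\rho$ the errors in \eqref{xi} and the quantity $R^2/|x|^2$ are at most $\tau$. Let $\hat h=\chi(x/\rho)h$ and $X=\hat h\,x$. We have $|DX|\le Ch$, and $|\xi|+|\zeta|\le C$ on the support of $X$. We multiply \eqref{f} by $X\cdot\nabla f$ and integrate by parts. On the right-hand side we use the symmetry of $K$ and the identity
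\[
-pw^p|f|^{p-2}f\,X\cdot\nabla f=X\cdot\nabla\sigma-p\hat h\xi\sigma.
\]
The result is
\begin{equation}\label{poh}
\int_{\R^N}\mathcal L=\int_{\R^N}\Bigl(\hat h\xi+\frac{\dv X}p\Bigr)\sigma K[\sigma]+\frac1{2p}\iint K_X(x,y)\sigma(x)\sigma(y)\dif x\dif y,
\end{equation}
where $K_X=X(x)\cdot\nabla_xK+X(y)\cdot\nabla_yK$ and
\begin{align*}
\mathcal L={}&(\dv X+2\hat h\xi)\,G-w^2\,\nabla f\cdot DX\,\nabla f\\
&+\bigl(\dv X+\hat h(\zeta+p\xi)\bigr)P+\Bigl(\dv X+\hat h\bigl(-\gamma\tfrac{|x|^2}{\jx^2}+p\xi\bigr)\Bigr)Q.
\end{align*}
Since $\hat h$ is radial and $|x||\nabla\hat h|\le Ch$, we have $|X(x)-X(y)|\le Ch(x)|x-y|$ on the support of $\bar K$. Hence $|K_X|\le Ch(x)\bar K$. To justify \eqref{poh}, one first replaces $X$ by $(1-\chi(x/\lambda))X$ and, in the symmetrization, $|x-y|^2$ by $|x-y|^2+\varepsilon$. The bounds above are uniform in $\lambda$ and $\varepsilon$, so dominated convergence applies as $\varepsilon\to0$ and $\lambda\to\infty$. By \eqref{poh} and \eqref{nonloc},
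\begin{equation}\label{lower}
\int_{\R^N}\mathcal L\ge-CR^{-\delta}E.
\end{equation}

We now bound $\mathcal L$ from above. For large $n$, Step 2 gives $f>1-\tau$ on $B(0,2\rho)$. This ball is then disjoint from $T$, and on it $Q=0$ and $\mathcal L\le Ch(G+P)$. Outside it, $\dv X\le(N-s+C\tau)h$ and $DX\ge(1-s)h\,\mathrm{Id}$. So \eqref{xi} gives there
\[
\mathcal L\le h\bigl(AG+(N-s-\gamma-pm)(P+Q)+C\tau(G+P+Q)\bigr).
\]
By \eqref{kappa} and \eqref{thr},
\[
N-s-\gamma-pm=-A-2\kappa,\qquad\text{where }\kappa=\frac{2+p}{2(2-p)}(\beta-\beta_*)>0.
\]
Thus, outside $B(0,2\rho)$,
\[
\mathcal L\le(A+\kappa)h\,(G-P-Q)-(\kappa-C\tau)h\,(G+P+Q).
\]
We integrate and use \eqref{conc} and \eqref{disc}:
\[
\int_{\R^N}\mathcal L\le-\kappa E+C(\tau+R^{-\delta})E.
\]
Since $0<E<\infty$, comparison with \eqref{lower} yields $\kappa\le C(\tau+R^{-\delta})$. This is false for small $\tau$ and large $R$.
\end{proof}

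\section{Existence of least energy nodal solutions}\label{sEx}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \cite[Theorem 1 and Section 2.3]{GV}, there is an odd solution with energy in $(0,2c_0)$, so $\cnod<2c_0$. For $p\ge2$ the level $\cnod$ is achieved \cite{GV,GMV}. Let $p<2$, and let $(u_n)$ be nodal solutions with
\[
J(u_n)=\bigl(\tfrac12-\tfrac1{2p}\bigr)\|u_n\|_V^2\to\cnod.
\]
As $\cG(u_n)=\|u_n\|_V^2$ is bounded away from $0$, Lions' vanishing lemma shows that $u_n\rightharpoonup U\ne0$ after translations and extraction. The limit $U$ solves \eqref{C}.

Let $v_n=u_n-U$. The Brezis--Lieb lemma for the Riesz potential \cite[Lemma 2.4]{MV} states that $\cG(u_n)=\cG(U)+\cG(v_n)+o(1)$. Hence $\|v_n\|_V^2=\cG(v_n)+o(1)$. If $\|v_n\|_V\to\ell>0$ along a subsequence, then $(\frac12-\frac1{2p})\ell^2\ge c_0$ by the variational characterization of $c_0$. This would give $\cnod\ge J(U)+c_0\ge2c_0$. Therefore $u_n\to U$ strongly, and $J(U)=\cnod$.

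Condition \eqref{thr} holds because $\beta_*<\frac{N+\alpha}p-N<0$. Proposition~\ref{propMain}, applied to $\pm u_n$ with $\mu_n=0$, shows that $U$ changes sign. Finally $\cnod>c_0$, since groundstates do not change sign.
\end{proof}

For a potential without symmetry we first have to produce nodal solutions. We use a flow that preserves a neighbourhood of the one-signed functions. The obstruction to such a flow is a nodal solution of \eqref{Cmu}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
If nodal solutions exist, then a minimizing sequence for $\cnod$ has a strongly convergent subsequence by the Palais--Smale condition. Its limit is nontrivial, and changes sign by Proposition~\ref{propMain}. So it suffices to find nodal solutions of arbitrarily large energy. Assume that there are none.

\medbreak\noindent\textbf{Step 1.} \emph{Setting.}

Let $S$ be the unit sphere of $H^1_V$. A critical point $u$ of $\cG|_S$ has a multiple that solves \eqref{C}, with energy $(\frac12-\frac1{2p})\cG(u)^{-1/(p-1)}$. So there is $d_1>0$ such that $\cG|_S$ has no sign-changing critical point with $\cG\le d_1$. Since $\cG$ is weakly sequentially continuous, there is a bounded linear map $\Pi:H^1_V\to\R^j$, for some $j$, that does not vanish on $S\cap\{\cG\ge d_1\}$. Let $\Sigma\subset S$ be the unit sphere of a subspace of dimension $j+2$. Set $d_0=\min_\Sigma\cG>0$ and $S_0=S\cap\{\cG\ge d_0\}$.

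Since $\frac{2\gamma+pb}{2-p}=\gamma+pm_0>N$, H\"older's inequality and Rellich's theorem show that $H^1_V$ embeds compactly in $L^p(\jx^{-\gamma}\dif x)$. The functionals
\[
\cN_\pm(u)=\int_{\R^N}\jx^{-\gamma}u_\pm^p
\]
are thus of class $C^1$, and they and their derivatives turn weak convergence into strong convergence. In particular $\inf_{S_0}(\cN_++\cN_-)>0$. Let $\cN=\min\{\cN_+,\cN_-\}$. For small $\varepsilon>0$ we have $\cN_+\ne\cN_-$ on $S_0\cap\{\cN\le2\varepsilon\}$, and $\cN$ is of class $C^1$ near this set. Let
\[
Z_\varepsilon=\{u\in S: d_0\le\cG(u)\le d_1,\ \cN(u)\ge\varepsilon\}.
\]
For $u\in Z_\varepsilon$, let $\Gamma(u)$ be the segment between the tangential gradients $\nabla_S\cG(u)$ and $-\nabla_S\cN(u)$ if $\cN(u)\le2\varepsilon$, and let $\Gamma(u)=\{\nabla_S\cG(u)\}$ otherwise.

\medbreak\noindent\textbf{Step 2.} \emph{For small $\varepsilon$ there is $\theta>0$ such that $\operatorname{dist}(0,\Gamma(u))\ge\theta$ on $Z_\varepsilon$.}

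Suppose that this fails for some $\varepsilon$. We identify $H^1_V$ with its dual. After changing signs, we find $u_i\in Z_\varepsilon$, $t_i\in[0,1]$ and bounded $\lambda_i\in\R$ such that
\[
t_i\cG'(u_i)-(1-t_i)\cN_-'(u_i)-\lambda_iu_i\to0,
\]
with $\cN_-(u_i)\le2\varepsilon$ whenever $t_i<1$. Along a subsequence $u_i\rightharpoonup u$, $t_i\to t$ and $\lambda_i\to\lambda$. Then $\cN_\pm(u)\ge\varepsilon$ and $t\cG'(u)-(1-t)\cN_-'(u)=\lambda u$. Testing with $u_+$ gives
\[
\lambda\|u_+\|_V^2=2pt\int_{\R^N}\phi_uu_+^p.
\]
If $t=0$, then $\lambda=0$ and $\cN_-'(u)=0$, which is impossible. So $t,\lambda>0$, the convergence is strong, and $u\in Z_\varepsilon$. The choice of $d_1$ excludes $t=1$. Therefore $\varepsilon\le\cN_-(u)\le2\varepsilon$, and $\ell u$ solves \eqref{Cmu} for some $\mu>0$, where
\[
\ell^{2p-2}=\|u_+\|_V^2\Big/\int_{\R^N}\phi_uu_+^p.
\]

Assume that this happens for a sequence $\varepsilon_n\to0$, with corresponding $u_n$ and $\ell_n$. Along a subsequence, $u_n$ and $(u_n)_+$ converge weakly to some $\bar u\ge0$, and $\int\phi_{u_n}(u_n)_+^p\to\cG(\bar u)\ge d_0$. So we may assume that $\ell_n$ has a limit in $(0,\infty)$. The nodal functions $\ell_nu_n$ then contradict Proposition~\ref{propMain}.

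\medbreak\noindent\textbf{Step 3.} \emph{Deformation.}

For $u\in Z_\varepsilon$, let $z$ be the unit vector in the direction of the point of $\Gamma(u)$ closest to $0$. Then $\langle\cG'(u),z\rangle\ge\theta$, and $\langle\cN'(u),z\rangle\le-\theta$ if $\cN(u)\le2\varepsilon$. We glue these vectors and the zero field on $S\setminus Z_\varepsilon$ by a partition of unity, and take the odd part. This gives a bounded, odd, locally Lipschitz tangent field $Y$ on $S$ such that
\[
\langle\cG',Y\rangle\ge0\text{ on }S,\qquad\langle\cG',Y\rangle\ge\tfrac\theta2\text{ on }Z_\varepsilon,\qquad\langle\cN',Y\rangle\le0\text{ on }S_0\cap\{\cN\le2\varepsilon\}.
\]
Its forward flow preserves $S_0$, $\{\cG\ge d_1\}$ and $S_0\cap\{\cN\le\varepsilon\}$. No trajectory stays in $Z_\varepsilon$ for the time $2d_1/\theta$. At that time the flow is thus an odd continuous map from $\Sigma$ into $\{\cG\ge d_1\}\cup(S_0\cap\{\cN\le\varepsilon\})$. On this union the odd map $u\mapsto(\Pi u,\cN_+(u)-\cN_-(u))\in\R^{j+1}$ has no zero. As $\Sigma$ is a sphere of dimension $j+1$, this contradicts the Borsuk--Ulam theorem.
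\end{proof}

\section{Sharpness of the threshold}\label{sNon}

We trap a transition layer inside the radius $s_n$. The idea of obtaining layered solutions as local minimizers goes back to Kohn and Sternberg \cite{KS}.

\begin{proof}[Proof of Theorem~\ref{thmC}]
By \eqref{reg} and \eqref{dip}, we have $s_n/r_n\to\infty$ and $\Omega(s_n)/\Omega(r_n)\to\infty$, with $\Omega$ as in \eqref{Omega}. Let $D_0=B(0,1)$, $D_n=B(s_ne_1,s_n/2)$ and
\[
\mathcal K_n=\bigl\{u\in H^1_V:|\{u<0\}\cap D_0|\le\tfrac12|D_0|,\ |\{u>0\}\cap D_n|\le\tfrac12|D_n|\bigr\}.
\]
This cone is weakly sequentially closed, by Rellich's theorem and Fatou's lemma. Hence $\|u\|_V^2/\cG(u)^{1/p}$ has a minimizer $u_n$ on $\mathcal K_n\setminus\{0\}$, which we normalize by $\|u_n\|_V^2=\cG(u_n)$. Every nonnegative $u\in H^1_V$ with compact support belongs to $\mathcal K_n$ for large $n$. So $(u_n)$ is a minimizing sequence for the unconstrained quotient, and a subsequence converges strongly to a groundstate $U$. The constraint on $D_0$ forces $U>0$. We shall show that the constraints are not active.

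For $v\in\mathcal K_n$, the Cauchy--Schwarz inequality for the Riesz energy and the minimality of $u_n$ give
\[
\int_{\R^N}\phi_{u_n}|v|^p\le\cG(u_n)^{1/2}\cG(v)^{1/2}\le\|u_n\|_V^{2-p}\|v\|_V^p.
\]
It follows that $u_n$ minimizes on $\mathcal K_n$ the functional
\[
\mathcal E_n(v)=\frac12\|v\|_V^2-\frac1p\int_{\R^N}\phi_{u_n}|v|^p.
\]
If $0\le\varphi\in C_c^\infty$ and $t>0$, then $\sgn(u_n)(|u_n|-t\varphi)_+\in\mathcal K_n$. Therefore
\[
\mathcal E_n(u_n)\le\frac12\bigl\||u_n|-t\varphi\bigr\|_V^2-\frac1p\int_{\R^N}\phi_{u_n}(|u_n|-t\varphi)_+^p.
\]
Differentiating at $t=0$ shows that Proposition~\ref{propDecay} applies to $|u_n|$. Together with $u_n\to U$, it gives $\phi_{u_n}\approx\jx^{-\gamma}$.

The monotone iteration used for \eqref{w}, now with $K=0$, provides uniformly bounded solutions $w_n\ge|u_n|$ in $H^1_V$ of $-\Delta w_n+Vw_n=\phi_{u_n}w_n^{p-1}$. By \eqref{asym}, for large $|x|$ and uniformly in $n$,
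\[
w_n^{2-p}\approx|x|^{-\gamma}/V,\qquad\phi_{u_n}w_n^p\approx Vw_n^2.
\]
If $|f|\le1$ and $w_nf\in H^1_V$, testing the equation for $w_n$ with $w_n(f^2-1)$ gives
\[
\mathcal E_n(w_nf)-\mathcal E_n(w_n)=\mathcal F_n(f):=\int_{\R^N}\tfrac12w_n^2|\nabla f|^2+\phi_{u_n}w_n^pW(f).
\]
Let $f_n=u_n/w_n$. We compare it with the function that equals $1$ for $|x|\le r_n$, equals $-1$ for $|x|\ge r_n+V(r_n)^{-1/2}$, and is affine in $|x|$ in between. This yields
\begin{equation}\label{upper}
\mathcal F_n(f_n)\le C\Omega(r_n).
\end{equation}

Suppose that $|\{u_n<0\}\cap D_n|\le\frac12|D_n|$. Let $H(t)=\int_0^t\sqrt W$. Then $0$ is a median of $H(f_n)$ on $D_n$. Since $|H|+W\ge c$ on $[-1,1]$, the $L^1$ Poincar\'e inequality gives
\[
cs_n^N\le C\int_{D_n}s_n\sqrt{W(f_n)}\,|\nabla f_n|+W(f_n)\le\frac{Cs_n}{V(s_n)^{1/2}}\int_{D_n}|\nabla f_n|^2+VW(f_n).
\]
Hence $\mathcal F_n(f_n)\ge c\,\Omega(s_n)$, which contradicts \eqref{upper} for large $n$.

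Thus, for large $n$, the function $u_n$ is negative on more than half of $D_n$. It is positive on more than half of $D_0$, because $u_n\to U$. These two conditions define an open subset of $H^1_V$ contained in $\mathcal K_n$. So $u_n$ is a critical point of the quotient and, by its normalization, a nodal solution of \eqref{C}. Consequently $\cnod=c_0$, and no nodal solution has this energy.

Finally, let $\beta\le\beta_*$, and take $V(r)=\exp\int_0^r\vartheta(t)\dif t/t$ with $\vartheta$ smooth and zero near $0$. We require that $\vartheta=\beta-\frac1n$ on $[r_n,s_n]$, where $s_n=e^{n^2}r_n$, that $\beta-\frac1n\le\vartheta\le b+1$ on $[r_n/2,2s_n]$, and that $\vartheta=b+1$ on the rest of $[1,\infty)$. Then \eqref{reg} holds, the quotient in \eqref{dip} is at most $e^{-n}$, and $\liminf\vartheta=\beta$. If $r_n$ grows fast enough, \eqref{conf} holds too.
\end{proof}

\section{Symmetry of least energy nodal solutions}\label{sSym}

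In this section $V=1$, $\alpha\le2$, and $p\ge2$ satisfies \eqref{range}. Solutions and their Riesz potentials are bounded, and solutions are of class $C^2$ \cite[Proposition 4.1]{MV}. For $v\in H^1(\R^N)$ and $s,t\ge0$, let
\[
\Phi_v(s,t)=J(s^{1/p}v_+-t^{1/p}v_-).
\]
If $v_\pm\ne0$, this function is strictly concave, because $p\ge2$ and the Riesz energy is positive definite. For $v\in\mathcal M$, its maximum point is $(1,1)$. Moreover
\begin{equation}\label{minimax}
\max\Phi_v\ge\cnod\qquad\text{whenever }v_\pm\ne0;
\end{equation}
see \cite[Section 2.1]{RV}. For $p>2$ this holds because the maximum point is interior and $\cnod=\inf_{\mathcal M}J$ \cite{GV}. The case $p=2$ follows by letting $p\searrow2$, since least energy nodal solutions then accumulate, up to translations, at a nodal solution \cite{GMV}.

For a half-space $H$, let $H'$ be the opposite half-space, and let $v^H$ be the even extension of $v|_H$ across $\partial H$. We use the reflection positivity of the Riesz kernel \cite{LoMa,FL}: for $\alpha\le2$,
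\begin{equation}\label{RP}
\cG(v^H)+\cG(v^{H'})\ge2\cG(v),
\end{equation}
and for $\alpha<2$ equality forces $|v|$ to be symmetric with respect to $\partial H$.

\begin{proof}[Proof of Theorem~\ref{thmD} when $N=1$]
We may assume that $u(0)=0$. Let $u_1$ and $u_2$ be the restrictions of $u$ to the two half-lines, extended by zero. Both are nontrivial, since $u'(0)\ne0$ by uniqueness for linear differential equations. The function $J(s^{1/p}u_1+t^{1/p}u_2)$ is strictly concave and has a critical point at $(1,1)$. Hence $v=u_1/\|u_1\|_V+u_2/\|u_2\|_V$ satisfies
\[
\max_{\lambda\ge0}J(\lambda v)\le\cnod,
\]
with equality only if $v$ is a multiple of $u$.

Let $v_i$ be the odd extension of $|u_i|/\|u_i\|_V$. The function $\Phi_{v_i}$ is symmetric and concave, so its maximum lies on the diagonal. By \eqref{minimax}, $\max_{\lambda\ge0}J(\lambda v_i)\ge\cnod$. Since $\|v_i\|_V=\|v\|_V$, we get $\cG(v_i)\le\cG(v)$ for $i=1,2$. In view of \eqref{RP}, equality holds throughout. As $\alpha<1$, it follows that $|u|$ is even. Then $u(x)$ and $-u(-x)$ solve the same linear equation with the same Cauchy data at $0$, so $u$ is odd.
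\end{proof}

For $N\ge2$ we need the following standard fact; compare \cite[Section 4]{VX}.

\begin{lemma}\label{lemCrit}
If $v\in\mathcal M$ and $J(v)=\cnod$, then $v$ solves \eqref{C}.
\end{lemma}

\begin{proof}
Otherwise, take $\varphi$ with $\langle J'(v),\varphi\rangle<0$. For $z=(s,t)$ in a small closed disc centred at $(1,1)$, let $v_z=s^{1/p}v_+-t^{1/p}v_-+\eta(z)\varphi$, where $\eta\ge0$ is small and continuous, positive at the centre and zero on the boundary. Then $J(v_z)<\cnod$ for all $z$. On the boundary, the map $z\mapsto(\langle J'(v_z),(v_z)_+\rangle,-\langle J'(v_z),(v_z)_-\rangle)$ equals $p(s\partial_s\Phi_v,t\partial_t\Phi_v)$. Its degree is nonzero by strict concavity. So some $v_z$ belongs to $\mathcal M$, in contradiction with \eqref{minimax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD} when $N\ge2$]
By \eqref{RP}, the strictly concave function $\Phi_{u^H}+\Phi_{u^{H'}}$ is at most $2\Phi_u$. It has a unique maximum point $z_H=(s_H,t_H)\in[0,\infty)^2\setminus\{0\}$. This point depends continuously on $H$, and $z_{H'}=z_H$. Define
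\[
\phi^H=I_\alpha*\bigl(s_H(u^H_+)^p+t_H(u^H_-)^p\bigr),\qquad r_\pm(H)=\frac{\int_{\R^N}\phi^H(u^H_\pm)^p}{\|u^H_\pm\|_V^2},
\]
with $r_\pm(H)=0$ if $u^H_\pm=0$. By the H\"older and Sobolev inequalities,
\[
r_\pm(H)\le C\|\phi^H\|_{L^{2N/\gamma}(\{u^H_\pm>0\})}\|u^H_\pm\|_V^{p-2}.
\]
If $H_n\to H$ and $u^H_\pm=0$, the indicator functions of $\{u^{H_n}_\pm>0\}$ tend to $0$ almost everywhere. So $r_\pm$ is continuous at such $H$ as well. We call $H$ \emph{balanced} if $r_+(H)=r_+(H')$ and $r_-(H)=r_-(H')$.

\medbreak\noindent\textbf{Step 1.} \emph{If $H$ is balanced, then $u=u^H$.}

Say $t_H>0$; the case $s_H>0$ is symmetric. Since $u_-\ne0$, the common value of $r_-$ is positive. Thus $u_-^H$ and $u_-^{H'}$ are nonzero, and $\phi^H,\phi^{H'}>0$. Since $u_+\neq0$, the common value of $r_+$ is then positive too. So both $u^H$ and $u^{H'}$ change sign. We have
\[
\partial_s\Phi_{u^H}(z_H)=\tfrac1p\|u^H_+\|_V^2\bigl(s_H^{2/p-1}-r_+(H)\bigr),
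\]
and similarly for $\partial_t$ and for $H'$. (If $p>2$, the point $z_H$ is interior; if $p=2$, the power equals $1$.) The partial derivatives of $\Phi_{u^H}$ and of $\Phi_{u^{H'}}$ at $z_H$ therefore have the same signs as those of their sum. By concavity, $z_H$ maximizes both functions. By \eqref{minimax},
\[
2\cnod\le\Phi_{u^H}(z_H)+\Phi_{u^{H'}}(z_H)\le2\Phi_u(z_H)\le2\cnod.
\]
Hence $z_H=(1,1)$, equality holds in \eqref{RP} for $u$, and $u^H\in\mathcal M$ has energy $\cnod$. By Lemma~\ref{lemCrit}, $u^H$ solves \eqref{C}.

If $\alpha<2$, then $|u^H|=|u|$. So $u-u^H$ solves a linear Schr\"odinger equation with a bounded potential and vanishes on $H$. If $\alpha=2$, the pair $Z=(u-u^H,\phi_u-\phi_{u^H})$ satisfies $|\Delta Z|\le C|Z|$, and by \eqref{C} it vanishes on the nonempty open set $H\cap\{u\ne0\}$. In both cases unique continuation gives $u=u^H$.

\medbreak\noindent\textbf{Step 2.} \emph{Every two-dimensional subspace $F$ contains the normal of a balanced half-space.}

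Consider $H=\{x\cdot\nu<\lambda\}$, with $\nu\in F$, $|\nu|=1$ and $\lambda\in\R$. As $\lambda\to+\infty$, we have $u^{H'}\to0$ in $H^1$, and the Riesz interaction between the two halves of $u^H$ tends to $0$, uniformly in $\nu$. Thus $z_H\to(1,1)$, $r_\pm(H)\to1$ and $r_\pm(H')\to0$. The map
\[
(\nu,\lambda)\mapsto\bigl(r_+(H)-r_+(H'),\ r_-(H)-r_-(H')\bigr)
\]
therefore extends to a continuous odd map on the two-sphere obtained by adding the points $\lambda=\pm\infty$. It has a zero by the Borsuk--Ulam theorem, and this zero is not one of the added points.

\medbreak\noindent\textbf{Step 3.} \emph{Conclusion.}

Applying Steps 1 and 2 repeatedly, we find $N-1$ mutually orthogonal hyperplanes of symmetry of $u$. In suitable coordinates $(x',x_N)$, we thus have $u(-x',x_N)=u(x',x_N)$. This symmetry exchanges $H$ and $H'$ whenever $\partial H$ contains the $x_N$-axis. Every such $H$ is therefore balanced. By Step 1, $u$ depends only on $|x'|$ and $x_N$.
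\end{proof}

\end{document}
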